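\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Eo}{{\mathcal E}}
\newcommand{\So}{{\mathcal S}}
\newcommand{\Uo}{{\mathcal U}}
\newcommand{\Wo}{{\mathcal W}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{Stable traveling waves for planar nonlinear Schr\"odinger equations with sign-changing potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct orbitally stable traveling waves of prescribed momentum for planar nonlinear Schr\"odinger equations with nonzero conditions at infinity. When the nonlinear potential takes negative values, Chiron and Mari\c s obtained such waves with energy below the energy $k_\infty$ of the stationary bubble. We show that this restricts the momentum to a bounded interval, and we go beyond that interval in two ways. If $k_\infty$ exceeds a threshold depending logarithmically on two parameters of the nonlinearity, stable waves exist for \emph{every} momentum. This covers cubic-quintic equations whose energy is unbounded below. For arbitrary $k_\infty$, stable waves exist up to the supremum of the momenta of ground states, which is strictly larger than the previous bound. No nondegeneracy is assumed.
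\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{nls}
i\partial_t\Psi+\Delta\Psi+F(|\Psi|^2)\Psi=0\quad\mbox{in }\R^2,\qquad |\Psi|\to1\ \mbox{ as }|x|\to\infty,
\end{equation}
where $F$ is real-valued and normalized by $F(1)=0$, $F'(1)=-1$. The speed of sound is then $v_s=\sqrt2$. The usual models for superfluids and for optical dark solitons belong to the family
\begin{equation}\label{cq}
F_\lambda(s)=-(s-1)-\lambda(s-1)^2,\qquad\lambda\ge0 .
\end{equation}
It contains the Gross-Pitaevskii ($\lambda=0$) and cubic-quintic ($\lambda>1$) equations.

Put $V(s)=\int_s^1F$. The energy and the momentum, both formally conserved, are
$$E=K+P,\quad K(\psi)=\int_{\R^2}|\nabla\psi|^2,\quad P(\psi)=\int_{\R^2}V(|\psi|^2),\qquad Q(\psi)=\int_{\R^2}\langle i\psi_{x_1},\psi\rangle .$$
The last integral is understood as in \cite[Section 2]{CM}. These functionals are defined on the space $\Eo=\{\psi\ |\ \nabla\psi\in L^2,\ |\psi|-1\in L^2\}$, with the semi-distance
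$$d_0(\psi,\phi)=\|\nabla\psi-\nabla\phi\|_{L^2}+\|\,|\psi|-|\phi|\,\|_{L^2}.$$
A traveling wave of speed $c$ is a solution $\psi\in\Eo$ of
\begin{equation}\label{tw}
ic\psi_{x_1}+\Delta\psi+F(|\psi|^2)\psi=0,
\end{equation}
that is, a critical point of the action $E_c=E-cQ$.

Jones, Putterman and Roberts \cite{JPR} predicted that Gross-Pitaevskii waves are stable on the concave parts of the energy-momentum diagram. For that equation, planar waves were constructed at small speed in \cite{BS} (see \cite{CP} for their coercivity), at every momentum in \cite{BGS}, at almost every subsonic speed in \cite{BR}, and recently at every subsonic speed in \cite{GLQW}. The last two papers do not address stability. In dimension at least three, least action waves exist at all subsonic speeds \cite{M13}; a stability criterion under a nondegeneracy hypothesis is proved in \cite{LWZ}. Planar diagrams for other nonlinearities are computed in \cite{CS}.

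Our starting point is the work of Chiron and Mari\c s \cite{CM} on general nonlinearities. We keep their labels for the hypotheses.

\medskip
{\bf (A1)} $F$ is continuous on $[0,\infty)$ and $C^1$ near $1$, with $F(1)=0$, $F'(1)=-1$.

{\bf (A2)} $|F(s)|\le C(1+s^{p_0})$ for some $C,p_0\in(0,\infty)$.

{\bf (A4)} $F$ is $C^2$ near $1$ and $F(s)=-(s-1)+\frac12F''(1)(s-1)^2+O(|s-1|^3)$.

\medskip\noindent
\emph{Conditions (A1) and (A2) are assumed throughout.} For $V\ge0$, it is proved in \cite{CM} that $E_{min}(q)=\inf\{E(\psi)\ |\ Q(\psi)=q\}$ is attained on an orbitally stable set whenever $q>q_0=\inf\{q>0\ |\ E_{min}(q)<v_sq\}$. Under (A4), $q_0=0$ exactly when $F''(1)\ne3$.

If $\inf V<0$, the energy is unbounded below at every momentum. The Dirichlet energy of the stationary bubble,
\begin{equation}\label{kinf}
k_\infty=\inf\{K(\psi)\ |\ \psi\in\Eo,\ |\psi|\mbox{ nonconstant},\ P(\psi)\le0\},
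\end{equation}
is then positive and finite; for $V\ge0$ we have $k_\infty=\infty$. Set
$$E^\sharp_{min}(q)=\inf\{E(\psi)\ |\ Q(\psi)=q,\ P(\psi)\ge0\},\qquad q^\sharp_\infty=\sup\{q\ |\ E^\sharp_{min}(q)<k_\infty\}.$$
If (A4) holds with $F''(1)\ne3$, then \cite[Theorems 0.1 (iii) and 1.3]{CM} give $E^\sharp_{min}(q)<\min(k_\infty,v_sq)$ and a stable set of local minimizers for $0<q<q^\sharp_\infty$. We know of no later result enlarging these ranges in the plane. We shall see that $q^\sharp_\infty$ is always finite when $\inf V<0$.

\medskip
{\bf Main results.} A nonempty set $\So\subset\Eo$ is called a \emph{stable family of momentum $q$} if:

(a) its elements are traveling waves with speeds in $(0,v_s)$, and they are the minimizers of $E$ on $\Uo\cap\{Q=q\}$ for some open set $\Uo$;

(b) it is translation invariant and compact modulo translations;

(c) for each $\e>0$ there is $\delta>0$ such that every continuous curve in $\Eo$ along which $E$ and $Q$ are constant, and which starts within distance $\delta$ of $\So$, stays within distance $\e$ of $\So$.

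\noindent
All topological notions refer to $d_0$. Property (c) gives orbital stability for any flow of (\ref{nls}) that is continuous in $\Eo$ and conserves $E$ and $Q$, in particular in the setting of \cite[Section 7]{CM}.

By (A1) we can choose $m\in(0,\frac14]$ and $M\ge1$ such that
\begin{equation}\label{mM}
\frac{rF(r^2)}{1-r}\ge1\quad\mbox{for }0<|r-1|\le2m,\qquad V\le M\quad\mbox{on }[0,1].
\end{equation}
The first theorem replaces the hypothesis $V\ge0$, that is $k_\infty=\infty$, by a finite lower bound on $k_\infty$, and keeps the whole range of momenta.

\begin{Theorem}\label{T1}
There is an absolute constant $C_*$ with the following property. Assume that
\begin{equation}\label{hyp}
k_\infty\ge C_*\ln(M/m).
\end{equation}
Then there is $q_1\in[0,\infty)$ such that a stable family of momentum $q$ exists for every $q>q_1$. Moreover:

(i) If (A4) holds and $F''(1)\ne3$, then $q_1=0$ and the speeds tend to $v_s$ as $q\to0$.

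(ii) The waves satisfy $|E-4\pi\ln(1+q)|\le C_*\ln(M/m)$. As $q\to\infty$, their speeds lie between two positive multiples of $1/q$.
\end{Theorem}

For $V\ge0$ the proof also gives $E_{min}(q)=4\pi\ln q+O(1)$; in \cite{CM} it is shown that $E_{min}$ is unbounded and $O(\ln q)$. The potential of $F_\lambda$ changes sign exactly when $\lambda>3/2$. This family shows both that the theorem applies to such potentials and that (\ref{hyp}) cannot be omitted.

\begin{Proposition}\label{P2}
(i) There is $\lambda_1>3/2$ such that $F_\lambda$ has a stable family of every momentum $q>0$ for $0\le\lambda<\lambda_1$.

(ii) If $\lambda$ is large, every traveling wave for $F_\lambda$ with speed in $[0,v_s]$ satisfies $|\psi|>\frac12$ and $|Q(\psi)|\le7E(\psi)$. Hence the conclusion of Theorem \ref{T1} (ii) fails.
\end{Proposition}

The remaining results need no condition on $k_\infty$. For $0<c<v_s$ consider the mountain pass level
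$$T_c=\inf\Big\{\max_{[0,1]}E_c\circ\gamma\ \Big|\ \gamma\in C([0,1],\Eo),\ \gamma(0)=1,\ E_c(\gamma(1))<0\Big\}.$$
We prove that $E_c(\psi)\ge T_c>0$ for every nonconstant wave of speed $c$ such that $\psi_{x_2}$ vanishes on some horizontal line; this includes all those which are even in $x_2$. Such a wave is called a \emph{ground state} if $E_c(\psi)=T_c$.

\begin{Theorem}\label{T3}
Let $q>0$, $0<a<b<v_s$ and $g(c)=T_c+cq$. Assume that
$$\mu:=\inf_{[a,b]}g<\min(g(a),g(b)).$$
Then the infimum is attained, and the ground states whose speeds minimize $g$ on $[a,b]$ form a stable family of momentum $q$ and energy $\mu$.
\end{Theorem}

Let $q_*$ and $q^*$ be the infimum and the supremum of the momenta of all ground states. Formally $T_c'=-Q$, and an interior extremum of the momentum along a branch is a cusp of the energy-momentum diagram.

\begin{Theorem}\label{T4}
Assume (A4).

(i) If $\inf V<0$ and $F''(1)\ne3$, then $q^\sharp_\infty<q^*\le\infty$, and there is a stable family of ground states of every momentum $q\in(0,q^*)$. For $q>q^\sharp_\infty$ its energy exceeds $k_\infty$.

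(ii) If $V\ge0$ and $F''(1)=3$, then $0\le q_*<q_0$, and there is a stable family of ground states of every momentum $q>q_*$. For $q<q_0$ its energy exceeds $v_sq$.
\end{Theorem}

By their definition, the endpoints $q^*$ and $q_*$ cannot be improved among ground states. We do not determine whether other stable waves of large momentum exist when (\ref{hyp}) fails. As in \cite{CM}, stability concerns sets of waves, and the speed is not prescribed.

\medskip
{\bf Notation and known results.} We write $\rho=|\psi|$, and $\psi=\rho e^{i\theta}$ locally where $\psi\ne0$. Put
$$A(\psi)=\int|\psi_{x_2}|^2,\qquad R(\psi)=\int|\nabla\rho|^2,\qquad\Theta(\psi)=K(\psi)-R(\psi)=\int\rho^2|\nabla\theta|^2,$$
and $\psi_{\lambda,\si}(x)=\psi(x_1/\lambda,x_2/\si)$. Fix a smooth $\ph$ with $0\le\ph'\le1$, $\ph(r)=r$ on $[0,2]$ and $\ph=3$ on $[4,\infty)$. Let $E_{GL}=K+\frac12\int(\ph^2(\rho)-1)^2$. A sequence is \emph{bounded} if $E_{GL}$ is bounded along it. A bounded sequence is \emph{tight} if the densities of $E_{GL}$ are tight. We use the following facts; the numbers refer to \cite{CM}.

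\medskip
(F1) (Section 2, Corollaries 3.4, 4.13, 4.18, Lemma 4.8.) The maps $Q$ and $\psi\mapsto V(|\psi|^2)\in L^1$ are continuous, and $Q$ is bounded on bounded sets. One has $Q(\psi_{\lambda,\si})=\si Q(\psi)$ and
$$|Q(\psi)-Q(\phi)|\le\|\psi-\phi\|_{L^2}(\|\nabla\psi\|_{L^2}+\|\nabla\phi\|_{L^2}).$$
If $V\ge0$, a bound on $E$ gives a bound on $E_{GL}$. Every $\psi\in\Eo$ is a limit, for $d_0$ and in $H^1_{loc}$, of smooth elements of $\Eo$ that are constant outside a compact set.

(F2) (The alternative of \cite{Li}, with Lemmas 3.3 and 4.10--4.12.) A bounded sequence has a subsequence with one of the following properties.

\emph{Vanishing.} The supremum of the $E_{GL}$-energies of $\psi_n$ on unit discs tends to $0$. Every bounded vanishing sequence satisfies $\liminf E_c(\psi_n)\ge0$ for $|c|\le v_s$.

\emph{Dichotomy.} There are annuli $\Omega_n$ and functions $\psi_n^1,\psi_n^2\in\Eo$ such that $E_{GL}(\psi_n^1)$ and $E_{GL}(\psi_n^2)$ have positive limits. On each component of $\R^2\setminus\Omega_n$, one of the two equals $\psi_n$ and the other is a constant of modulus one. The $E_{GL}$-energies of $\psi_n,\psi_n^1,\psi_n^2$ on $\Omega_n$ tend to $0$, and $V(|\psi_n|^2)-V(|\psi_n^1|^2)-V(|\psi_n^2|^2)\to0$ in $L^1$.

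\emph{Concentration.} After translations, $(\psi_n)$ is tight and converges weakly in $H^1_{loc}$ to some $\psi\in\Eo$. Moreover $Q(\psi_n)\to Q(\psi)$, $|\psi_n|-|\psi|\to0$ in $L^2$ and $V(|\psi_n|^2)\to V(|\psi|^2)$ in $L^1$.

(F3) (Proposition 4.14, and \cite[Proposition 4.1]{M08}.) A traveling wave is bounded and $\nabla\psi\in W^{1,p}$ for $2\le p<\infty$; in particular $|\psi|\to1$ at infinity. It satisfies the Pohozaev identities $E_c=2A$ and $cQ=2P$.

(F4) (Lemma 4.5, Theorem 4.15.) For $q>0$, $\inf\{K(\psi)+\int|V(|\psi|^2)|\ :\ Q(\psi)=q\}\le v_sq$. The inequality is strict if (A4) holds and $F''(1)\ne3$.

\medskip
Stability is obtained by the argument of Cazenave and Lions \cite{CL}. Let $\Uo$ be open and translation invariant, and let $\mu$ be the infimum of $E$ on $\Uo\cap\{Q=q\}$. Suppose that:

(S1) every sequence in $\Uo$ with $(E,Q)\to(\mu,q)$ has a subsequence converging in $\Uo$ after translations;

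(S2) a continuous curve starting in $\Uo$, along which $(E,Q)$ is constant and close enough to $(\mu,q)$, stays in $\Uo$.

\noindent
Then the set of minimizers is nonempty and satisfies (b) and (c). Indeed, if curves start at distances tending to $0$ from this set, then any points chosen on them form a sequence as in (S1).

\medskip
{\bf Some ideas in the proofs.} The potential energy depends only on the modulus. For Theorem \ref{T1} we therefore constrain $R$ and leave $K$ free. A logarithmic bound for the momentum with sharp constant shows that this constraint is inactive, uniformly in $q$. The bound uses the ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}, together with Sandier's integration over the levels of the modulus.

For Theorem \ref{T3} we need a planar substitute for the Pohozaev constraint of \cite{M13}. We regard $x_2$ as time and use the sign of the action on horizontal lines. This is a form of the Maupertuis principle; Alessio and Montecchiari \cite{AM} used a related constraint for scalar equations. Trapping a solution between the potential wells of two values of a parameter goes back to Shatah \cite{Sh}. For zero conditions at infinity, the relation between action levels and constrained critical points of the energy is studied in \cite{DST,DDGS}.

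\section{The momentum of a horizontal line}

For $\psi\in\Eo$ and $t\in\R$ define
$$p_\psi(t)=2\int_{\{x_2<t\}}\langle i\psi_{x_1},\psi_{x_2}\rangle\,dx,\qquad
e_\psi(t)=\int_{\{x_2=t\}}|\psi_{x_1}|^2+\tfrac12(\ph^2(\rho)-1)^2\,dx_1,$$
$$\ell_{c,\psi}(t)=\int_{\{x_2=t\}}|\psi_{x_1}|^2+V(\rho^2)\,dx_1-c\,p_\psi(t).$$
If $\psi$ is smooth and constant outside a compact set, differentiation in $t$ shows that $p_\psi(t)=\int_{\{x_2=t\}}\langle i\psi_{x_1},\psi\rangle dx_1$. By density, $p_\psi(+\infty)=0$ for all $\psi\in\Eo$. Since also $|\langle i\psi_{x_1},\psi_{x_2}\rangle|\le|\nabla\rho|\,\rho|\nabla\theta|$, we have
\begin{equation}\label{pb}
|p_\psi(t)|\le K_t(\psi):=\min\Big(\int_{\{x_2<t\}}|\nabla\psi|^2,\int_{\{x_2>t\}}|\nabla\psi|^2\Big),\qquad|p_\psi|\le2\sqrt{R\,\Theta}.
\end{equation}

\begin{Lemma}\label{Lp}
(i) For a.e. $t$ with $e_\psi(t)<\frac14$, one has $|\rho-1|\le e_\psi(t)^{1/2}$ on $\{x_2=t\}$ and
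\begin{equation}\label{cong}
p_\psi(t)-\int_{\{x_2=t\}}(1-\rho^2)\theta_{x_1}\,dx_1\in2\pi\Z .
\end{equation}

(ii) $p_\psi\in L^1(\R)$. If $(\psi_n)$ is tight and $\nabla\psi_n\rightharpoonup\nabla\psi$ in $L^2$, then $p_{\psi_n}\to p_\psi$ in $L^1$.

(iii) $Q(\psi)=\int_\R p_\psi$, so that $E_c(\psi)=A(\psi)+\int_\R\ell_{c,\psi}$.

(iv) In the case of dichotomy, $p_{\psi_n}-p_{\psi_n^1}-p_{\psi_n^2}\to0$ in $L^1$.
\end{Lemma}

{\it Proof.} (i) The bound follows from $\|f\|_\infty^2\le\|f\|_2\|f'\|_2$ with $f=\ph(\rho)-1$. If $\psi$ is smooth and constant outside a compact set, the quantity in (\ref{cong}) equals $-\int\theta_{x_1}dx_1\in2\pi\Z$. In general take approximations $\psi_n$ as in (F1). Then $p_{\psi_n}\to p_\psi$ uniformly. Along a subsequence, on almost every line, $\partial_{x_1}\psi_n$ and $|\psi_n|-1$ converge in $L^2(\R)$ and $\psi_n$ converges locally uniformly. Thus (\ref{cong}) passes to the limit.

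(ii) If $|p_\psi(t)|\le\pi$, then $|p_\psi(t)|={\rm dist}(p_\psi(t),2\pi\Z)\le Ce_\psi(t)$. This follows from (i) when $e_\psi(t)<\frac14$, and is trivial otherwise. By (\ref{pb}) it applies for large $|t|$. Hence $p_\psi\in L^1$, and the $p_{\psi_n}$ have uniformly small tails in $L^1$. They are also bounded in $BV(\R)$. The weak continuity of Jacobians and tightness give $p_{\psi_n}\to p_\psi$ in distributions, and convergence in $L^1$ follows.

(iii) Use (ii) and density.

(iv) Let $r_n$ be the difference, and $\e_n\to0$ the sum of the three energies on $\Omega_n$. The Jacobians cancel off $\Omega_n$, so $|r_n|\le\e_n$. The lines on which one of the three functions $e$ is at least $\frac14$ form a set of bounded measure. On the other lines we apply (\ref{cong}) three times; the integrands again cancel off $\Omega_n$. Since $|r_n|={\rm dist}(r_n,2\pi\Z)$ for large $n$, we obtain $\|r_n\|_{L^1}\le C\e_n$.\fin

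\begin{Lemma}\label{Lcoer}
For $b<v_s$ there is $\eta\in(0,1)$ such that $\ell_{c,\psi}(t)\ge\eta\,e_\psi(t)$ for all $\psi\in\Eo$, all $c\in[0,b]$ and a.e. $t$ with $K_t(\psi)\le\eta$.
\end{Lemma}

{\it Proof.} Fix a small $\e>0$. Let $f=\rho(\cdot,t)-1$ and $r=2p_0+3$. The trace and Gagliardo-Nirenberg inequalities give
$$\int_\R|f|^r\le C\|f\|_{\dot H^{1/2}}^{r-2}\int_\R f^2\le C\eta^{(r-2)/2}\int_\R f^2 .$$
We also have $f^2\le(\ph^2(\rho)-1)^2+|f|^r$ and, by (A1) and (A2), $V(\rho^2)\ge\frac{1-\e}2(\ph^2(\rho)-1)^2-C_\e|f|^r$. Hence $\ell_{0,\psi}(t)\ge(1-2\e)e_\psi(t)$ if $\eta$ is small.

Next, $|p_\psi(t)|\le\eta<\pi$. If $e_\psi(t)<\e^2$, then (\ref{cong}) gives $|p_\psi(t)|\le e_\psi(t)/((1-\e)v_s)$. If $e_\psi(t)\ge\e^2$, the same bound holds once $\eta\le\e^2/v_s$. It remains to choose $\e$ with $1-2\e>b/((1-\e)v_s)$.\fin

We denote by $S_t^-\psi$ and $S_t^+\psi$ the extensions, by even reflection across $\{x_2=t\}$, of the restrictions of $\psi$ to $\{x_2<t\}$ and $\{x_2>t\}$. Their functions $p$ and $\ell_c$ are the corresponding even extensions. The curve $t\mapsto S_t^-\psi$ is continuous, and $d_0(S_t^-\psi,1)\to0$ as $t\to-\infty$.

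\section{Minimizing the energy with a constraint on the modulus}

In this section $C$ denotes absolute constants. Let $\chi(r)={\rm sgn}(r-1)\min\big(|r-1|,(2m-|r-1|)_+\big)$, and put
$$X(\psi)=\int_{\R^2}\chi(\rho)^2,\qquad L=R+X .$$
Both are continuous. For $R$, note that a $d_0$-convergent sequence is tight and has a subsequence converging in $H^1_{loc}$, where taking the modulus is continuous. Apply the inequality $\|f\|_{L^2}\le C\|\nabla f\|_{L^1}$ to $\min(|\rho-1|,m)^2$, and then to $(|\rho-1|-m)_+$. This gives
\begin{equation}\label{sob}
\big|\{|\rho-1|\ge m\}\big|\le Cm^{-4}L^2,\qquad\|\rho-1\|_{L^2}^2\le Cm^{-4}L(1+L)^2 .
\end{equation}

For $0\le\tau\le1$ let $\psi^\tau=(1-\tau\chi(\rho)/\rho)\psi$. By (\ref{mM}), $V(r^2)-(r-1)^2$ is nonincreasing on $[1-2m,1]$ and nondecreasing on $[1,1+2m]$. Therefore
\begin{equation}\label{def}
|\nabla\psi^\tau|\le(1+\tau)|\nabla\psi|,\qquad P(\psi^\tau)\le P(\psi)-\tau X(\psi),\qquad\|\psi^\tau-\psi\|_{L^2}^2=\tau^2X(\psi).
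\end{equation}
Applying this to the function $|\psi|$ with $\tau=1$, and using (\ref{kinf}), we get
\begin{equation}\label{EL}
P(\psi)\ge X(\psi)\quad\mbox{and}\quad E(\psi)\ge\Theta(\psi)+L(\psi)\qquad\mbox{whenever }4R(\psi)<k_\infty .
\end{equation}

\begin{Lemma}\label{Llog}
For every $\psi\in\Eo$ one has $\ \Theta+\frac12L\ge4\pi\ln(1+|Q|)-C\ln(1/m)$.
\end{Lemma}

{\it Proof.} By density, let $\psi$ be smooth and constant outside a compact set. We may assume that $|Q|\ge C'm^{-12}$ for a large absolute constant $C'$, and that $\Theta,L\le8\pi\ln|Q|$; otherwise the inequality is clear. For $0<t<1$ put
$$r_t=\frac{1+L}{m^2(1-t)^2},\qquad\Theta_t=\int_{\{\rho>t\}}|\nabla\theta|^2 .$$
Fix $t\in[\frac12,1)$.

{\it Step 1. Growing discs.} The coarea formula gives $L\ge2\int_{1-m}^1(1-\tau)\,{\rm length}\{\rho=\tau\}\,d\tau$. Hence some regular value in $(t,1)$ has a level set of length less than $r_t$. So $\{\rho\le t\}$ is covered by finitely many disjoint closed discs whose radii add up to $r_t$.

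Dilate all discs about their centers by a common factor. Whenever two meet, replace them by a disc containing both, whose radius is the sum of theirs. This gives, for each $r\ge r_t$, disjoint discs of total radius $r$. The degrees $d_B$ of $\psi$ on their boundaries add up to zero, and $N(r)=\sum|d_B|$ is nonincreasing. On a circle of radius $s$ and degree $d$ one has $\int|\nabla\theta|^2\ge2\pi|d|/s$. Thus $\Theta_t\ge2\pi\int_{r_t}^\infty N(r)\,dr/r$.

At stage $r=2r_t$, put $|d_B|$ unit charges with the sign of $d_B$ at the center of each disc $B$. At each later merging, match as many unmatched charges of opposite signs as possible inside the new disc. All charges are eventually matched. If the $j$-th pair is formed at stage $s_j\ge2r_t$, its two points are at most $2s_j$ apart, and $N(r)\ge2\#\{j\ |\ s_j>r\}$. Hence $\Theta_t\ge4\pi\sum_j\ln(s_j/r_t)$. A sum of numbers not less than $2$ is at most their product, so
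$$\sum_js_j\le r_t\,e^{\Theta_t/4\pi}.$$

{\it Step 2. The momentum.} Consider a horizontal line missing the discs of stage $2r_t$. On it, $p_\psi=\int(1-\rho^2)\theta_{x_1}dx_1-2\pi n$, where the winding number $n$ is bounded in absolute value by the number of pairs that the line separates. Since $\rho>\frac12$ there, these lines contribute at most $3\|\rho-1\|_{L^2}\Theta^{1/2}+4\pi\sum s_j$ to $\int|p_\psi|$. The other lines form a set of measure at most $4r_t$. By (\ref{pb}) and (\ref{sob}),
\begin{equation}\label{Qt}
|Q|\le4\pi r_t\,e^{\Theta_t/4\pi}+Cr_t\sqrt{L\Theta}.
\end{equation}

{\it Step 3. Integration in $t$.} Let $t_1=1-|Q|^{-1/3}$. For $t\le t_1$ we have $r_t\le(1+L)|Q|^{5/6}$, so the last term of (\ref{Qt}) is at most $|Q|/2$. Thus $\Theta_t\ge4\pi\ln\big(|Q|/(8\pi r_t)\big)$ for $\frac12\le t\le t_1$. For $t<\frac12$ we use $\Theta_t\ge\Theta_{1/2}$. Consequently
$$\Theta\ge\int_0^{t_1}2t\,\Theta_t\,dt\ge4\pi t_1^2\ln|Q|-4\pi\ln(1+L)-C\ln(1/m).$$
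Finally $(1-t_1^2)\ln|Q|\le C$ and $4\pi\ln(1+L)\le\frac12L+C$.\fin

A vortex pair gives the matching upper bound. Let $z=x_1+ix_2$, $v(z)=z/\max(1,|z|)$ and $v_h(z)=v(z+ih)\overline{v(z-ih)}$ for $h\ge0$. Then $|v_h|\le1$, with equality outside two unit discs, $R(v_h)\le C$ and $K(v_h)\le4\pi\ln(1+h)+C$. The function $p_{v_h}$ is bounded by $C$, equals $2\pi$ for $|t|<h-1$ and vanishes for $|t|>h+1$. So $Q(v_h)=4\pi h+O(1)$. Also $Q(v_h)$ is continuous in $h$, and $Q(v_0)=0$. Dilating by $M^{-1/2}$, we obtain for every $q\ge0$ a function with
\begin{equation}\label{pair}
Q=q,\qquad R\le C,\qquad E\le4\pi\ln(1+q)+2\pi\ln M+C .
\end{equation}

{\it Proof of Theorem \ref{T1}.} Choose $\Gamma=C\ln(M/m)\ge1$ larger than the error terms in Lemma \ref{Llog} and (\ref{pair}), and than the bound on $R$ in (\ref{pair}). Choose $C_*$ so that (\ref{hyp}) reads $k_\infty\ge48\Gamma$. Define
$$\Uo=\{R<12\Gamma\},\qquad E_{loc}(q)=\inf\{E(\psi)\ |\ \psi\in\Uo,\ Q(\psi)=q\}.$$
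Inequality (\ref{EL}) holds on $\Uo$. By (\ref{sob}), $E_{GL}$ is bounded on subsets of $\Uo$ where $E$ is bounded, and small where $E$ is small. Moreover
$$E\ge4\pi\ln(1+|Q|)-\Gamma+\tfrac12R\quad\mbox{on }\Uo.$$
Hence $E_{loc}$ is even and nonnegative, $|E_{loc}(q)-4\pi\ln(1+|q|)|\le\Gamma$, and
\begin{equation}\label{bar}
\psi\in\Uo,\quad E(\psi)<E_{loc}(Q(\psi))+1\qquad\Longrightarrow\qquad R(\psi)<6\Gamma .
\end{equation}

With this barrier we can use the reflection argument of \cite[Lemma 4.7]{CM}. Let $\psi$ be as in (\ref{bar}), with $Q(\psi)=q>0$. Both $S_t^\pm\psi$ belong to $\Uo$. Their energies and momenta average to those of $\psi$, and $Q(S_t^-\psi)$ takes every value in $(0,2q)$. So $E_{loc}$ is midpoint concave on $(0,\infty)$. Being nonnegative, it is concave and nondecreasing.

By (F4), $E_{loc}(q)\le v_sq$ for small $q$. By Lemma \ref{Lcoer}, $E_{loc}(q)/q\to v_s$ as $q\to0$. Let $q_1=\inf\{q>0\ |\ E_{loc}(q)<v_sq\}$. It is finite, and it is zero in case (i) by (F4). For $q>q_1$, $E_{loc}$ is not linear on $[0,q]$, so
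\begin{equation}\label{sub}
E_{loc}(q)<E_{loc}(q')+E_{loc}(q-q')\qquad\mbox{for }0<q'<q .
\end{equation}

Let $q>q_1$ and $\psi_n\in\Uo$, with $Q(\psi_n)\to q$ and $E(\psi_n)\to E_{loc}(q)$. The sequence is bounded, and $R(\psi_n)<6\Gamma$ for large $n$. It does not vanish, because $E_{loc}(q)<v_sq$.

In the case of dichotomy both pieces belong to $\Uo$ for large $n$. Along a subsequence their energies have positive limits with sum $E_{loc}(q)$, and their momenta have limits with sum $q$. If one of the latter is at least $q$, the monotonicity of $E_{loc}$ is contradicted. Otherwise (\ref{sub}) is contradicted.

So concentration occurs. The limit satisfies $R\le6\Gamma$, $Q=q$ and $E\le E_{loc}(q)$. It is thus a minimizer, and the gradients converge strongly. This proves (S1), while (S2) follows from (\ref{bar}).

A minimizer solves (\ref{tw}) with a Lagrange multiplier $c$. Since $E\ge E_{loc}\circ Q$ near it, $c$ lies between the one-sided derivatives of $E_{loc}$ at $q$. These belong to $(0,v_s)$, and tend to $v_s$ as $q\to0$. Finally, for any $\si>1$, concavity gives
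$$\frac{E_{loc}(\si q)-E_{loc}(q)}{\si-1}\le cq\le2\big(E_{loc}(q)-E_{loc}(q/2)\big).$$
Fixing $\si$ with $4\pi\ln\si>2\Gamma$ proves the last assertion.\fin

{\it Proof of Proposition \ref{P2}.} Here $V=\frac12(s-1)^2+\frac\lambda3(s-1)^3$ and $F''(1)=-2\lambda\ne3$.

(i) For $\lambda\in[0,2]$, (\ref{mM}) holds with $M=1$ and a fixed $m$. So it suffices to show that $k_\infty\to\infty$ as $\delta:=\frac\lambda3-\frac12\downarrow0$. We have $V\ge-\delta$. Let $|\psi|$ be nonconstant with $P(\psi)\le0$, and dilate so that $X(\psi)=1$. By (\ref{sob}), $0\ge P\ge1-Cm^{-4}\delta(1+K)^2$, which proves the claim.

(ii) The function $\phi=e^{icx_1/2}\psi$ solves $\Delta\phi+(F_\lambda(|\phi|^2)+c^2/4)\phi=0$. The maximum principle gives $|\psi|^2\le1+(2\lambda)^{-1/2}$. Suppose that, for a sequence $\lambda\to\infty$, some wave has modulus $\frac12$ at a point. Rescale by $\lambda^{-1/2}$ around that point. In the limit we get a bounded solution of $\Delta u=(|u|^2-1)^2u$ in $\R^2$ with $|u(0)|=\frac12$. Then $|u|^2$ is bounded and subharmonic, hence constant. But $\Delta|u|^2(0)>0$, a contradiction.

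So $\rho>\frac12$ for large $\lambda$, and (\ref{tw}) becomes
\begin{equation}\label{hyd}
\Delta\rho=\rho\big(|\nabla\theta|^2+c\theta_{x_1}-F(\rho^2)\big),\qquad{\rm div}\big(\rho^2\nabla\theta+\tfrac c2(\rho^2-1)e_1\big)=0 .
\end{equation}
Put $\zeta=\rho^2-1$, so that $Q=-\int\zeta\theta_{x_1}$. A divergence-free field in $L^2$ is orthogonal to $\nabla\theta$. Hence $2P=cQ=2\Theta\ge0$. Multiplying the first equation by $\zeta/\rho$ gives
$$\int\zeta F(\rho^2)=\int\big((1+\rho^{-2})|\nabla\rho|^2+\zeta|\nabla\theta|^2\big)-cQ\le5K .$$
Since $3V+\zeta F=\frac12\zeta^2$, we get $\|\zeta\|_{L^2}^2\le10E$. Thus $|Q|\le2\|\zeta\|_{L^2}K^{1/2}\le7E$.\fin

\section{The mountain pass level}

Define
$$D_c(\psi)=\int_\R(\ell_{c,\psi})_-\ \ge0,\qquad J_c(\psi)=E_c(\psi)+D_c(\psi)=A(\psi)+\int_\R(\ell_{c,\psi})_+ .$$
By Lemma \ref{Lp}, both are continuous in $(c,\psi)$. The function $D_c$ is convex in $c$, and $E_c<0$ implies $D_c>0$. With $b,\eta$ as in Lemma \ref{Lcoer} and $0\le c\le b$,
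\begin{equation}\label{Jlow}
J_c(\psi)\ge\eta\min(\eta,E_{GL}(\psi)),\qquad J_c(\psi)\ge\eta^2\quad\mbox{if }D_c(\psi)>0 .
\end{equation}
Indeed, if $K\le\eta$ then $D_c=0$ and $J_c\ge\eta E_{GL}$. Otherwise we integrate over a lower half-plane carrying Dirichlet energy $\eta$.

For $\si\ge1$ let $\tau(0)=0$, with $\tau'=\si$ on $\{\ell_{c,\psi}<0\}$ and $\tau'=1$ elsewhere. Define the stretched function $\psi^{[\si]}$ by $\psi^{[\si]}(x_1,\tau(x_2))=\psi(x)$. The change of variables is bi-Lipschitz, $\psi^{[\si]}$ is continuous in $\si$, and $\ell_{c,\psi^{[\si]}}\circ\tau=\ell_{c,\psi}$. Since $A$ does not increase,
\begin{equation}\label{str}
E_c(\psi^{[\si]})\le E_c(\psi)-(\si-1)D_c(\psi).
\end{equation}

\begin{Proposition}\label{Pmp}
Let $0<c<v_s$.

(i) $T_c=\inf\{J_c(\psi)\ |\ D_c(\psi)>0\}\in(0,\infty)$.

(ii) The set $\Wo_c=\{J_c<T_c\}$ equals $\{E_c<T_c,\ D_c=0\}$. It is open and closed in $\{E_c<T_c\}$, and $E_c\ge0$ on it.

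(iii) For each $\e>0$ there is a continuous curve starting at $1$ along which $E_c<T_c+\e$ and $E_c\to-\infty$.
\end{Proposition}

{\it Proof.} Let $T$ be the infimum in (i). It is positive by (\ref{Jlow}) and finite by (\ref{pair}). Statement (ii) is immediate with $T$ in place of $T_c$. So a curve starting at $1$ cannot reach $\{E_c<0\}$ inside $\{E_c<T\}$, and $T_c\ge T$.

Conversely, let $D_c(\psi)>0$ and $J_c(\psi)<T+\e$. Choose $t_0$ with $J_c(S^\pm_{t_0}\psi)=J_c(\psi)$. One of these two functions has $D_c>0$, say $\phi=S_{t_0}^-\psi$. Follow $S_t^-\psi$ for $-\infty\le t\le t_0$, and then $\phi^{[\si]}$ for $\si\ge1$. On the first part $E_c\le J_c\le J_c(\psi)$. On the second part (\ref{str}) applies. This proves $T_c\le T$ and (iii).\fin

\begin{Lemma}\label{Lend}
Let $\alpha,\beta\in[0,v_s)$, in either order, and $D_\alpha(\psi)=0<D_\beta(\psi)$. Let $c$ be the zero of $c'\mapsto D_{c'}(\psi)$ closest to $\beta$; it lies between $\alpha$ and $\beta$. Then for every $q\in\R$,
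$$E_c(\psi)+cq\ge\inf\{T_{c'}+c'q\ |\ c'\mbox{ strictly between }c\mbox{ and }\beta\}.$$
\end{Lemma}

{\it Proof.} For such $c'$ we have $D_{c'}(\psi)>0$, so $J_{c'}(\psi)\ge T_{c'}$. Let $c'\to c$ and use $J_c(\psi)=E_c(\psi)$.\fin

\begin{Lemma}\label{Lbd}
For $0<c<v_s$ and $q>0$, $E_{GL}$ is bounded on $\Wo_c\cap\{0\le Q\le q\}$.
\end{Lemma}

{\it Proof.} Let $\psi$ be in this set. If $P(\psi)<0$, then $E_c(\psi_{\si,\si})=K-\si cQ+\si^2P$ decreases to $-\infty$ for $\si\ge1$. This contradicts Proposition \ref{Pmp} (ii). Hence $K\le E\le T_c+cq$. By (\ref{def}) and (F1),
$$E_c(\psi^\tau)\le E_c(\psi)+\tau\big(3K+3c\sqrt{KX}-X\big),\qquad0\le\tau\le1 .$$
For the same reason the bracket is at least $-T_c$. So $X$ is bounded, and (\ref{sob}) concludes the proof.\fin

\begin{Lemma}\label{Lwave}
Let $\psi$ be a nonconstant traveling wave of speed $c\in(0,v_s)$. Then $\ell_{c,\psi}$ is continuous and equals $\int_{\{x_2=t\}}|\psi_{x_2}|^2dx_1$. If $\psi_{x_2}=0$ on $\{x_2=0\}$, then $\ell_{c,\psi}(t)>0$ for $t\ne0$, $E_c(\psi)\ge T_c$, and
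\begin{equation}\label{super}
T_{c'}\le E_c(\psi)-(c'-c)Q(\psi)+o(|c'-c|)\qquad\mbox{as }c'\to c .
\end{equation}
\end{Lemma}

{\it Proof.} By (F3) both functions belong to $W^{1,1}(\R)$. They coincide because
$$\ell_{c,\psi}'=-2\int\langle\psi_{x_1x_1}+F(|\psi|^2)\psi+ic\psi_{x_1},\psi_{x_2}\rangle\,dx_1=2\int\langle\psi_{x_2x_2},\psi_{x_2}\rangle\,dx_1 .$$

Now let $\psi_{x_2}=0$ on $\{x_2=0\}$, and put $u=\psi(\cdot,0)$. We claim that $\psi_{x_2}$ vanishes on no other horizontal line, and that $u(x_1)$ does not solve (\ref{tw}). On a half-plane $H=\{x_1>r\}$ with $r$ large, $|\psi|^2$ stays in a neighborhood of $1$ where $F$ is Lipschitz. Two solutions in $H$ with this property and with the same Cauchy data on a horizontal half-line coincide, by unique continuation for $|\Delta w|\le C(|w|+|\nabla w|)$.

If the claim fails, then in $H$ the function $\psi$ either is even about two lines or equals $u(x_1)$. In both cases it is periodic in $x_2$. Having finite energy, it is a constant of modulus one in $H$. By unique continuation again, the interior of the set where $\psi$ equals this constant is closed. So $\psi$ is constant, and the claim is proved.

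We can therefore choose $\xi\in C_c^\infty(\R)$ with $2\int\langle u''+icu'+F(|u|^2)u,\xi\rangle=1$. Cut the plane along $\{x_2=0\}$ and insert a strip of height $2h$, on which we put
\begin{equation}\label{strip}
u(x_1)+\tau(x_2)\xi(x_1),\qquad\tau(x_2)=\min(x_2,2h-x_2)^2 .
\end{equation}
Call the resulting function $\psi_h$; it tends to $\psi$ as $h\to0$. Outside the strip the functions $\ell_{c'}$ are merely translated. Inside it, since $\ell_{c,\psi}(0)=0$,
\begin{equation}\label{neg}
\ell_{c',\psi_h}=-\tau+o(\tau)+O(|c'-c|).
\end{equation}
For $c'=c$ this gives $D_c(\psi_h)>0$, hence $T_c\le J_c(\psi)=E_c(\psi)$.

For $c'\ne c$ take $h^2=C|c'-c|$ with $C$ large. Then $D_{c'}(\psi_h)>0$, and so
$$T_{c'}\le J_{c'}(\psi_h)=E_{c'}(\psi)+D_{c'}(\psi)+O(h^3).$$
Finally $D_{c'}(\psi)=\int\big((c'-c)p_\psi-\ell_{c,\psi}\big)_+=o(|c'-c|)$, by dominated convergence.\fin

\section{Orbital stability of ground states}

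We now prove Theorem \ref{T3}. Let ${\mathcal O}=\{E_a<T_a,\ E_b<T_b\}$. It contains every $\psi$ with $E\le\mu+\delta$ and $|Q-q|\le\delta$, for some $\delta>0$. Let $\Uo$ be the set of elements of ${\mathcal O}$ that belong to exactly one of $\Wo_a$ and $\Wo_b$. It is open and closed in ${\mathcal O}$, which gives (S2). By Lemma \ref{Lend},
\begin{equation}\label{low}
E\ge\mu\quad\mbox{on }\Uo\cap\{Q=q\}.
\end{equation}

{\it Step 1. The infimum of $E$ on $\Uo\cap\{Q=q\}$ is $\mu$.} Let $c\in[a,b]$. Let $\gamma$ be a continuous curve starting at $1$ on which $E_c+cq<\min(g(a),g(b))$. On $\gamma$ we have $E_a<T_a$ wherever $Q\le q$, and $E_b<T_b$ wherever $Q\ge q$. So the indicator of $\Wo_a$ is continuous on the first of these closed parameter sets, and that of $\Wo_b$ on the second. If $\gamma$ misses $\Uo\cap\{Q=q\}$, the two indicators agree on the intersection and define a constant function. This proves the alternative

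\medskip
$(*)$ either $\gamma$ meets $\Uo\cap\{Q=q\}$, or $\gamma\subset(\Wo_a\cap\{Q\le q\})\cup(\Wo_b\cap\{Q\ge q\})$.

\medskip\noindent
In the second case $E_c\ge-bq$ on $\gamma$. Take $c$ with $g(c)<\mu+\e$ and a curve from Proposition \ref{Pmp} (iii). For small $\e$ the first case occurs, at a point where $E<\mu+2\e$.

\medskip
{\it Step 2. Proof of (S1).} Let $\psi_n\in\Uo$ with $(E,Q)(\psi_n)\to(\mu,q)$. We may assume that $\psi_n\in\Wo_\alpha\setminus\Wo_\beta$, where $\{\alpha,\beta\}=\{a,b\}$. The sequence is bounded by Lemma \ref{Lbd}. For some $\delta>0$ and all large $n$,
\begin{equation}\label{marg}
J_\alpha(\psi_n)=E_\alpha(\psi_n)\le T_\alpha-\delta,\qquad D_\beta(\psi_n)\ge T_\beta-E_\beta(\psi_n)\ge\delta .
\end{equation}

Suppose that the sequence vanishes. By (\ref{str}), a stretching with a fixed large $\si$ gives a bounded vanishing sequence with $E_\beta\le-1$. This contradicts (F2).

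Suppose that dichotomy occurs. By Lemma \ref{Lp} (iv), $\ell_{c,\psi_n}-\ell_{c,\psi_n^1}-\ell_{c,\psi_n^2}\to0$ in $L^1$, uniformly for $c\in[a,b]$. Thus $D_\beta(\psi_n^1)+D_\beta(\psi_n^2)>0$ for large $n$. We claim that $D_\alpha(\psi_n^1)=D_\alpha(\psi_n^2)=0$.

Choose $t_n$ with $E_\alpha(S^\pm_{t_n}\psi_n)=E_\alpha(\psi_n)$. Since $\ell_{\alpha,\psi_n}\ge0$, for large $n$ and all $t\le t_n$ we have
$$E_\alpha(S_t^-\psi_n^1)+E_\alpha(S_t^-\psi_n^2)\le E_\alpha(S_t^-\psi_n)+o(1)\le T_\alpha-\delta/2 .$$
Both functions on the left belong to $\Wo_\alpha$ when $t$ is near $-\infty$. As long as they do, both actions are nonnegative, hence both are at most $T_\alpha-\delta/2$. By continuity they stay in $\Wo_\alpha$ up to $t=t_n$. The same argument applies to $S_t^+$ for $t\ge t_n$, and the claim follows.

Move $c$ from $\alpha$ towards $\beta$, and let $c_n$ be the last value at which $D_c$ vanishes for both pieces. By convexity, Lemma \ref{Lend} applies at $c_n$ to one piece, whose action is therefore at least $\mu-c_nq$. For the other piece $E_{c_n}=J_{c_n}$, which is bounded below by a positive constant by (\ref{Jlow}). But the two actions add up to $E_{c_n}(\psi_n)+o(1)=\mu-c_nq+o(1)$. This excludes dichotomy.

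Hence concentration occurs, and the limit $\psi$ has $Q(\psi)=q$ and $E(\psi)\le\mu$. Along a subsequence, $\psi_n\to\psi$ in $L^2_{loc}$ on almost every horizontal line. On such a line, $\int|\psi_{x_1}|^2dx_1\le\liminf\int|\partial_{x_1}\psi_n|^2dx_1$. Dominated convergence, (F2) and Lemma \ref{Lp} (ii) give
$$(\ell_{c,\psi}-\ell_{c,\psi_n})_+\to0\quad\mbox{in }L^1(\R)\quad\mbox{for each }c .$$
By (\ref{marg}), $J_\alpha(\psi)\le T_\alpha-\delta$ and $D_\beta(\psi)\ge\delta$. So $\psi\in\Uo$, and $E(\psi)=\mu$ by (\ref{low}). The gradients then converge strongly, which proves (S1).

\medskip
{\it Step 3. Minimizers are ground states.} A minimizer $\psi$ on $\Uo\cap\{Q=q\}$ is a traveling wave of some speed $\tilde c$. Let $c\in[a,b]$ be given by Lemma \ref{Lend}. The same $c$ is associated with each $\psi_{1,\si}$. Hence $E_c(\psi_{1,\si})\ge\mu-cq=E_c(\psi)$ for all $\si>0$. Differentiation at $\si=1$ gives $E_c(\psi)=2A(\psi)$. By (F3), and since $q\ne0$, we get $\tilde c=c$.

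Suppose that $\psi_{x_2}$ vanishes on no horizontal line. Then $\ell_{c,\psi}$ is positive and continuous. Together with Lemma \ref{Lcoer} for large $|t|$, this gives $D_{c'}(\psi)=0$ for all $c'$ near $c$, contrary to the choice of $c$. So Lemma \ref{Lwave} gives $\mu=E_c(\psi)+cq\ge g(c)\ge\mu$. Thus $\psi$ is a ground state and $c$ minimizes $g$.

\medskip
{\it Step 4. The converse.} Let $\psi$ be a ground state whose speed $c$ minimizes $g$ on $[a,b]$, with $\psi_{x_2}=0$ on $\{x_2=0\}$. Since $a<c<b$, (\ref{super}) gives $Q(\psi)=q$, and so $E(\psi)=\mu$. It remains to show that $\psi\in\Uo$.

The functions $\phi^\pm=S_0^\pm\psi$ are nonconstant traveling waves. Their actions are at least $T_c$ and average to $T_c$. So they are ground states too, and have momentum $q$. Apply $(*)$ to the curve $S_t^-\psi$, $t\le0$. For $t<0$ its action is less than $T_c$, so by (\ref{low}) only its endpoint can lie in $\Uo\cap\{Q=q\}$. In both cases of $(*)$, $\phi^-\in\Wo_a\cup\Wo_b$. The same holds for $\phi^+$.

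The pair $\{\phi^-,\phi^+\}$ cannot meet both $\Wo_a$ and $\Wo_b$. Indeed, these sets are open and the strip (\ref{strip}) is the same for $\phi^-$ and $\phi^+$. We would get $\ell_a\ge0$ and $\ell_b\ge0$ in a thin strip, hence $\ell_c\ge0$ there, contrary to (\ref{neg}). So both functions lie in the same set $\Wo_\alpha\setminus\Wo_\beta$. Since $J_a(\psi)$ and $J_b(\psi)$ are the averages of their values at $\phi^\pm$, we conclude that $\psi\in\Uo$.\fin

\section{The range of momenta of ground states}

We write $g_q(c)=T_c+cq$. The first part of Theorem \ref{T4} rests on the following estimate, which is uniform up to $k_\infty$.

\begin{Lemma}\label{LQP}
If $\inf V<0$, there is $C_0>0$ such that $Q(\psi)^2\le C_0P(\psi)$ whenever $K(\psi)<k_\infty$. Consequently $q^\sharp_\infty\le(C_0k_\infty)^{1/2}$ and $T_c\ge k_\infty-C_0c^2/4$.
\end{Lemma}

{\it Proof.} If $|\psi|\equiv1$, both sides vanish. Otherwise $P>0$ by (\ref{kinf}). The inequality is dilation invariant, so we may assume that $X(\psi)=1$. Then $E_{GL}$ and $Q$ are bounded, by (\ref{sob}) and (F1). It is enough to treat small values of $\tau:=P(\psi)$.

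Apply (\ref{def}) to $|\psi|$ with this $\tau$. The result is nonconstant and has $P\le0$, so $k_\infty\le(1+\tau)^2R(\psi)$. Hence $\Theta(\psi)\le2k_\infty\tau$, and $|p_\psi|\le C\sqrt\tau<\pi$ by (\ref{pb}). The set $\{e_\psi\ge\frac14\}$ has bounded measure. On its complement, (\ref{cong}) gives $\int|p_\psi|\le C\|\rho-1\|_{L^2}\Theta^{1/2}$. Thus $|Q|\le C\sqrt\tau$.

The bound on $q^\sharp_\infty$ follows at once. Also $E_c\ge K-C_0c^2/4$ while $K<k_\infty$. A curve from Proposition \ref{Pmp} (iii) must therefore reach $K=k_\infty$, and the first point where it does gives the bound on $T_c$.\fin

{\it Proof of Theorem \ref{T4} (i).} We first show that, for $q>0$, Theorem \ref{T3} applies as soon as
\begin{equation}\label{left}
g_q(c)<g_q(a)\qquad\mbox{for some }0<a<c<v_s .
\end{equation}
Take a small $q'\in(0,q)$. By (F4) there is $\psi$ with $Q=q'$ and $K+\int|V|<v_sq'$. Then $D_c(\psi)=0$ by Lemma \ref{Lcoer}, while $E_\beta(\psi)<0$ for $\beta$ near $v_s$. Lemma \ref{Lend} gives $c'\in(c,v_s)$ with $T_{c'}<q'(v_s-c')$. Hence $g_q(c')<v_sq$, and $g_q(c')<bq<g_q(b)$ for $b>c'$ close to $v_s$. The interval $[a,b]$ is as required.

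If $0<q<q^*$, choose a ground state with momentum greater than $q$, and let $a$ be its speed. Then (\ref{super}) gives (\ref{left}).

Next let $\bar q=q^\sharp_\infty$ and $\bar q/2<q<\bar q$. There is $\psi$ with $Q=q$, $P\ge0$ and $E<\min(k_\infty,v_sq)$. By Lemma \ref{LQP}, $T_\alpha>E(\psi)$ for some small $\alpha>0$. We have $E_\alpha(\psi_{\si,\si})\le E(\psi)$ for $0<\si\le1$, and $\limsup_{\si\to0}J_\alpha(\psi_{\si,\si})\le K(\psi)<T_\alpha$. Hence $\psi\in\Wo_\alpha$. Also $E_\beta(\psi)<0$ for $\beta$ near $v_s$. Lemma \ref{Lend} gives a speed $c_q$ with $g_q(c_q)<k_\infty$, and Lemma \ref{LQP} gives $c_q>4q/C_0$.

Put $a=\bar q/C_0<c_q$. For $q'>\bar q$,
$$g_{q'}(a)\ge k_\infty+\tfrac34a\bar q,\qquad g_{q'}(c_q)\le k_\infty+v_s(q'-q).$$
So (\ref{left}) holds for $q'$ when $q$ and $q'$ are close to $\bar q$. There are then ground states of momentum $q'$, and $q^*>\bar q$.

Finally, a ground state $\psi$ of momentum $q>\bar q$ has $P>0$ by (F3). For $\si<1$ close to $1$ we get $E(\psi)>E(\psi_{\si,\si})\ge E^\sharp_{min}(\si q)\ge k_\infty$.\fin

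For the second part we exclude sequences of bounded energy in the transonic limit.

\begin{Lemma}\label{Lson}
Assume (A4) with $F''(1)=3$. There is no bounded sequence of nonconstant traveling waves $\psi_n$ with speeds $c_n\le v_s$, $c_n\to v_s$, and $A(\psi_n)\to0$.
\end{Lemma}

{\it Proof.} By elliptic estimates such a sequence is bounded in $C^{1,1/2}(\R^2)$. Any local limit of translates is independent of $x_2$ and has finite $E_{GL}$, so it has modulus one. Thus $|\psi_n|\to1$ uniformly.

Omit the index, and put $\kappa=1-\rho^{-2}$ and $w=\nabla\theta+\frac c2\kappa e_1$. Since $F''(1)=3$, we have $-F(\rho^2)=\kappa-\frac12\kappa^2+O(|\kappa|^3)$. So (\ref{hyd}) reads
$$\frac{\Delta\rho}\rho=|w|^2+c(1-\kappa)w_1+\frac{2-c^2}4(2\kappa-\kappa^2)+O(|\kappa|^3),\qquad{\rm div}(\rho^2w)=0 .$$
The second equation gives $c\int\rho^2\kappa w_1=2\int\rho^2|w|^2$. Multiply the first by $\kappa$, use this identity, and absorb the error $O(\int\kappa^2|w|)$ by the Cauchy-Schwarz inequality. For large $n$ we obtain
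$$\int|\nabla\kappa|^2+|w|^2\le C\int\kappa^4 .$$
In particular $\kappa\not\equiv0$, since $\psi$ is not constant. Let $\omega(\xi)=|\xi|^2+\xi_2^2/|\xi|^2$. Projecting $w$ on divergence-free fields, we deduce $\int\omega|\hat\kappa|^2\le C\int\kappa^4$.

We bound the left side from below by Rumin's method \cite{Ru}. The set $\{\omega\le t\}$ has measure at most $4t^{3/2}$. So the part $\kappa_t$ of $\kappa$ with frequencies in this set satisfies $|\kappa_t|\le C\|\kappa\|_{L^2}t^{3/4}$. Therefore
$$\int\omega|\hat\kappa|^2=\int_0^\infty\|\kappa-\kappa_t\|_{L^2}^2\,dt\ge\int_{\R^2}\int_0^\infty\big(|\kappa|-C\|\kappa\|_{L^2}t^{3/4}\big)_+^2\,dt\,dx=C'\|\kappa\|_{L^2}^{-4/3}\int|\kappa|^{10/3}.$$
It follows that $1\le C\|\kappa\|_{L^2}^{4/3}\|\kappa\|_{L^\infty}^{2/3}$. The right side tends to zero, a contradiction.\fin

{\it Proof of Theorem \ref{T4} (ii).} Since $V\ge0$, the momentum takes every positive value on the curves of Proposition \ref{Pmp} (iii). Hence $T_c\ge E_{min}(q)-cq$ for all $q>0$. As $E_{min}$ is unbounded, $T_c\to\infty$ when $c\to0$. So, for $q>0$, Theorem \ref{T3} applies as soon as
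\begin{equation}\label{right}
g_q(c)<g_q(b)\qquad\mbox{for some }0<c<b<v_s .
\end{equation}
By (F3), $q_*\ge0$. If $q>q_*$, then (\ref{right}) follows from (\ref{super}), applied to a ground state of momentum less than $q$.

Let $\nu(c)=T_c/(v_s-c)$. Recall that $q_0>0$ and $E_{min}(q_0)=v_sq_0$; hence $\nu\ge q_0$. In particular $g_q>v_sq$ for $q<q_0$, which is the assertion on the energy. For $q>q_0$ there is $\psi$ with $Q=q$ and $E<v_sq$. Lemma \ref{Lend} with $\alpha=0$ then gives $\inf\nu<q$. Thus $\inf\nu=q_0$. We claim that
\begin{equation}\label{claim}
\liminf_{c\to v_s}\nu(c)>q_0 .
\end{equation}
Granting this, there are speeds $c_n\to\bar c<v_s$ with $g_{q_0}(c_n)\to v_sq_0$, and there is $b>\bar c$ with $g_{q_0}(b)>v_sq_0$. So (\ref{right}) holds for $q=q_0$, and hence for all nearby $q$. This gives $q_*<q_0$.

To prove (\ref{claim}) we use \cite[Theorem 1.2]{CM}, which states the following for $V\ge0$. The function $I_{min}(k)=\inf\{P-Q\ |\ K=k\}$ is finite, concave, decreasing and at most $-k/v_s^2$. If $I_{min}(k)<-k/v_s^2$, there is a minimizer $\psi$, and $\psi_{c,c}$ is a traveling wave of speed $c$, where $-1/c^2$ lies between the one-sided derivatives of $I_{min}$ at $k$.

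By scaling, $E_c\ge K+c^2I_{min}(K)$. So $K$ takes every positive value on the curves of Proposition \ref{Pmp} (iii), and $I_{min}(k)\le(T_c-k)/c^2$. If (\ref{claim}) fails, this gives $I_{min}(k)<-k/v_s^2$ for all $k>k_1:=v_sq_0/2$.

On the other hand, dilating a function with $Q>0$ to momentum $q_0$ gives $K+q_0^2P/Q^2\ge v_sq_0$. Hence
$$I_{min}(k)\ge-\frac{q_0^2}{4(v_sq_0-k)}\qquad\mbox{for }k<v_sq_0 .$$
The right side is tangent to $-k/v_s^2$ at $k_1$. So $I_{min}(k_1)=-k_1/v_s^2$, and the right derivative at $k_1$ is $-1/v_s^2$.

Letting $k\downarrow k_1$, we obtain nonconstant waves with speeds $c\le v_s$, $c\to v_s$, and with $E_c=k+c^2I_{min}(k)\to0$. By (F3), $E_c=2A=K-P$. Thus $A\to0$ and the energies are bounded. This contradicts Lemma \ref{Lson}.\fin

\end{document}
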